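\documentclass[10pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\opt}{\ensuremath{\text{\it OPT}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\cic}{{\sc Chordal Interval Coloring}}
\newcommand{\dsa}{{\sc Dynamic Storage Allocation}}
\newcommand{\newpar}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\title{Interval Coloring of Chordal Graphs and the Limits of Grouping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a program that may branch, together with a set of buffers. Each buffer has a size and is needed in a connected part of the tree of executions. How much memory does it take to give every buffer a fixed address? This is the interval coloring problem for weighted chordal graphs. Without branching it becomes \dsa, for which constant-factor approximations have long been known. For chordal graphs the best known ratio has been $O(\log n)$, and it has been open whether a constant is possible.

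We answer this question in the negative, assuming that NP has no quasi-polynomial-time algorithms, and we determine the best ratio up to lower-order factors. By grouping small buffers into large ones, we obtain an $O(\log n/\log\log n)$-approximation. Its guarantee is relative to the maximum weight of a clique, and we show unconditionally that no better guarantee of this kind exists. We then build instances that fit in little memory when their buffers can be grouped well, and that need much more when they cannot. It follows that no polynomial-time algorithm has ratio $(\log n)^{1-\eps}$ unless NP has quasi-polynomial-time algorithms. Unless NP has subexponential-time algorithms, none has ratio $\log n/(\log\log n)^{c}$, for an absolute constant $c$.
\end{abstract}

\section{Introduction}

A compiler that lays out memory statically may give two buffers the same addresses if they are never needed together. In straight-line code each buffer is needed during an interval of time, so the conflicts form an interval graph. When control flow is a tree, or the program is in static single assignment form, the conflicts form a chordal graph~\cite{HGG06,SSCP26}. If all buffers have the same size, the two cases are equally easy. We ask how much harder branching makes the problem when sizes differ.

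\newpar{Definitions.}
Let $U$ be a tree. An instance consists of $n$ \emph{jobs}. Job $s$ has a positive integer \emph{size} $w(s)$ and a \emph{region} $R(s)$, which is a subtree of $U$. We say that $s$ is \emph{live} at the nodes of $R(s)$. Two jobs \emph{conflict} if their regions share a node. The conflict graphs that arise are exactly the chordal graphs, and from a chordal graph one can compute such a representation, with at most $n$ nodes, in polynomial time~\cite{Gav74}.

\begin{problem}[\cic]
Compute an \emph{allocation} of minimum \emph{height} $H$. An allocation gives each job $s$ a half-open interval of length $w(s)$ inside $[0,H)$, in such a way that conflicting jobs receive disjoint intervals.
\end{problem}

Let $\opt$ be the minimum height. The \emph{load} $L(x)$ at a node $x$ is the total size of the jobs live at $x$, and $L=\max_x L(x)$. Thus $L$ is the maximum weight of a clique, and $\opt\ge L$. Intervals may have real endpoints, since rounding all left endpoints down keeps an allocation valid. Logarithms are to base 2.

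\newpar{Our results.}
We show that the approximability of \cic\ is $(\log n)^{1-o(1)}$, and that the worst ratio of $\opt$ to $L$ is $\Theta(\log n/\log\log n)$. Table~\ref{tab:results} lists the bounds. There QP is the class $\mathrm{DTIME}(2^{(\log N)^{O(1)}})$, and SUBEXP is $\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$.

\begin{table}[t]
\begin{center}
\caption{Earlier and new bounds for \cic.}
\label{tab:results}
\smallskip
\begin{tabular}{c|c|c}
 & Earlier & This paper\\ \hline\hline
Approximation ratio & $O(\log n)$ \cite{PPR05} & $O(\log n/\log\log n)$ (Theorem~\ref{thm:alg})\\ \hline
Worst case of $\opt/L$ & $O(\log n)$ & $\Theta(\log n/\log\log n)$ (Theorem~\ref{thm:gap})\\ \hline
Hardness & NP-hard \cite{GJ79} & $(\log n)^{1-\eps}$ unless NP $\subseteq$ QP,\\
 & & $\log n/(\log\log n)^{c}$ unless NP $\subseteq$ SUBEXP (Theorem~\ref{thm:hard})
\end{tabular}
\end{center}
\end{table}

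Our starting point is the \emph{grouping} technique that Buchsbaum, Efrat, Jain, Venkatasubramanian, and Yi~\cite{BEJVY07} used for a covering problem on the line, and which they adapted from the boxing technique of Buchsbaum, Karloff, Kenyon, Reingold, and Thorup~\cite{BKKRT04}. Small items are merged into virtual items of one common size, for which a greedy algorithm is optimal. The merging is done separately at each level of a recursive decomposition, and the large items are split into a few classes of equal size. Section~\ref{sec:alg} carries this plan out for subtrees.

The lower bounds use the same idea in reverse. Intervals through a point can always be grouped with little waste, but subtrees through a node can form an arbitrary set system. Section~\ref{sec:constr} turns a set system into an instance with $D$ levels, whose optimum grows by a factor $\Omega(D)$ when the system cannot be grouped. Section~\ref{sec:hard} derives both lower bounds from this construction. The hardness of telling whether a system can be grouped is proved in Appendix~\ref{sec:pcp}.

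\newpar{Related Work.}
When $U$ is a path, the problem is \dsa, which Stockmeyer proved NP-complete \cite[Problem SR2]{GJ79}. Kierstead~\cite{Kie88} found the first constant-factor approximation, Gergov~\cite{Ger99} showed that $\opt\le 3L$, and Buchsbaum et al.~\cite{BKKRT04} obtained the ratio $2+\eps$.

Pemmaraju, Penumatcha, and Raman~\cite{PPR05} studied the chordal case. They gave $O(\log n)$-approximations, compared them experimentally, and left a constant factor open. To our knowledge, their bound has not been improved, and no super-constant hardness was known. Constant factors are known for claw-free chordal graphs~\cite{CDG02} and for an aligned variant that arises in register allocation~\cite{CMT09}. Recently Silva, Soares, Costa, and Pereira~\cite{SSCP26} showed that on tree-shaped programs the load plus the largest size suffices if buffers may be moved at run time. Theorem~\ref{thm:gap} gives the worst-case cost of forbidding such moves.

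Our construction borrows from Robson's lower bound for online allocation~\cite{Rob71,Rob74}. His adversary requests blocks of increasing size and, after each round, keeps a sparse set of them that obstructs the next round. Unfolding all plays of this adversary into a tree already makes $\opt/L$ unbounded. That tree is very large, however, and it says nothing about approximation. We replace the adversary by a small set of fixed choices whose success depends on a hard problem.

The appendix follows the route of Khot's quasi-random PCP~\cite{Kho06}, from the minimum distance of codes, through homogeneous constraints on polynomials, to Fourier analysis. Khot and Saket~\cite{KS16} used this route for bipartite expansion, and Hair and Sahai~\cite{HS26} strengthened its parameters. These reductions take subexponential time. We need one of quasi-polynomial size whose completeness case partitions all the edges, so we give a full proof. It relies on two published theorems, which are stated there.

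\section{Approximation via Grouping}
\label{sec:alg}

In this section $U$ is rooted and has at most $n$ nodes, and $n\ge16$. We put $k=\lceil\sqrt{\log n}\,\rceil$ and $g=L/4^k$. A job is \emph{small} if its size is at most $g/2$, and \emph{large} otherwise.

\subsection{Uniform-Size Jobs}
\label{sec:uniform}

When all jobs have the same size $w$, the usual greedy coloring of chordal graphs achieves height equal to the load. Divide memory into slots of length $w$, and take the jobs in order of the depth of the top nodes of their regions. Every earlier job that conflicts with $s$ is live at the top node of $R(s)$. Hence a slot below the load is still available for $s$.

\subsection{Grouping Small Jobs}

We first record a standard separator lemma.

\begin{lemma}
\label{lem:sep}
In any subtree $C$ of $U$ one can find a set $X$ of at most $2k$ nodes such that every component of $C-X$ has at most $|C|/k$ nodes and at most two neighbors in $X$.
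\end{lemma}
\begin{proof}
Repeatedly choose a deepest node whose remaining subtree has more than $|C|/k$ nodes, put it in $X$, and delete that subtree. Fewer than $k$ nodes are chosen, and the components of $C-X$ are small enough. Now close $X$ under lowest common ancestors, which at most doubles it. A component has at most one neighbor above it. If it had two neighbors below it, their lowest common ancestor would lie in the component, which is impossible.
\end{proof}

A \emph{group} is a set of jobs that are live at a common node and have total size at most $g$. We treat it as a single job of size $g$, whose region is the union of the regions of its members. This union is a subtree. An allocation of groups gives an allocation of their members, by stacking the members inside the interval of their group.

\begin{lemma}
\label{lem:group}
Let $C$ and $X$ be as in Lemma~\ref{lem:sep}, and let $Y$ be a set of small jobs whose regions lie in $C$ and meet $X$. Then $Y$ can be partitioned into groups whose load is at most $6L$.
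\end{lemma}
\begin{proof}
The \emph{type} of a job $s$ is the nonempty set $R(s)\cap X$. There are at most $4^k$ types. For each type, add jobs to a group until the next one does not fit, and then open a new group. Every group except the last of its type has members of total size more than $g/2$.

A group is live at a node $x\in X$ only if all its members are. So the load of the groups at $x$ is at most $2L(x)+4^kg\le 3L$. Now let $y\in C-X$. A group live at $y$ has a connected region that meets $X$, so it is live at one of the at most two neighbors of the component of $y$. The load at $y$ is therefore at most $6L$.
\end{proof}

\subsection{An $O(\log n/\log\log n)$-Approximation for Arbitrary Sizes}

\noindent{\bf The Algorithm.}
\begin{enumerate}
\item[(1)] For $i=0,\dots,2k$, round the sizes in $(L/2^{i+1},L/2^i]$ up to $L/2^i$. Allocate each of these classes greedily in its own band of memory.
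\item[(2)] Apply Lemma~\ref{lem:sep} to $U$, and then recursively to the resulting components. Assign each small job to the first subtree of the recursion whose separator it meets.
\item[(3)] Group the jobs of each subtree by Lemma~\ref{lem:group}, and allocate the groups greedily. All subtrees at one depth of the recursion use the same band.
\end{enumerate}

\begin{theorem}
\label{thm:alg}
The algorithm runs in polynomial time and returns an allocation of height $O(L\log n/\log\log n)$.
\end{theorem}
\begin{proof}
Step (1) handles all large jobs. Each of its $2k+1$ classes has load at most $2L$ after rounding. A small job avoids all separators before the one it is assigned to, so its region lies in the corresponding subtree and Lemma~\ref{lem:group} applies. Subtrees at the same depth are disjoint, so they can share a band of height $6L$. There are at most $1+\log n/\log k$ depths. The total height is at most
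\[
(4k+2)L+6L\left(1+\frac{2\log n}{\log\log n}\right)=O\left(\frac{L\log n}{\log\log n}\right).
\]
Each step plainly takes polynomial time.
\end{proof}

\section{Instances That Resist Grouping}
\label{sec:constr}

\subsection{Set Systems}

A \emph{system} $(T,E,M,Q)$ consists of a set $T$ of \emph{points}, a multiset $E$ of nonempty subsets of $T$ called \emph{edges}, and two positive integers. We require that $|T|$ and $M$ be powers of two with $2\le M\le|T|$, and that $Q$ divide $|E|$. Copies of an edge count as different edges.

\begin{itemize}
\item The system is \emph{groupable} if $E$ can be partitioned into $Q$ groups of equal cardinality such that every set of $|T|/M$ points meets edges of at most $Q/2$ groups.
\item The system is \emph{$\Lambda$-scattered} if every set of at most $\Lambda M$ points contains at most $|E|/(\Lambda Q)$ edges.
\end{itemize}

The goal of this section is the following reduction.

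\begin{proposition}
\label{prop:main}
Given a system and an integer $D\ge1$, let $\Lambda=(D+1)^2$. In time $(|T||E|D)^{O(D)}$ one can compute a number $V$ and an instance of \cic\ with $n\ge2^D$ jobs, each of size at most $2n$, such that:
\begin{enumerate}
\item[(a)] if the edges are the single points of $T$, each taken once, then $L\le2V$;
\item[(b)] if the system is groupable, then $\opt\le2V$;
\item[(c)] if the system is $\Lambda$-scattered, then $\opt\ge DV/5$.
\end{enumerate}
\end{proposition}

We begin by replacing each edge with $2\Lambda M^2$ copies, which preserves both properties above. From now on $m=|E|$ is a multiple of $2\Lambda QM^2$.

The branches of $U$ will select pseudorandom subsets of $T$. To keep $U$ small we need few branches, and we get them from the familiar method of evaluating a string as a polynomial (cf.~\cite{AGHP92}). Put $\eta=1/(\Lambda D)$ and $\ell=D\lceil\log m\rceil$.

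\begin{lemma}
\label{lem:hash}
There is an explicit set $\Omega$ of $(|T|\ell/\eta)^{O(1)}$ \emph{seeds}, and for each $\omega\in\Omega$ and $\sigma\in\{0,1\}^\ell$ a set $S_\omega(\sigma)$ of exactly $|T|/M$ points, with the following property. For a uniformly random seed and any $(\sigma,v)\neq(\sigma',v')$,
\[
\Pr[v\in S_\omega(\sigma)]=\frac1M,\qquad
\Pr[v\in S_\omega(\sigma)\text{ and }v'\in S_\omega(\sigma')]\le\frac{1+\eta}{M^2}.
\]
\end{lemma}
\begin{proof}
Identify $T$ with a field of characteristic 2, and let $\K$ be the smallest such field with $|\K|\ge M\ell/\eta$. Fix additive maps $\varphi$ from $T$ and $\psi$ from $\K$ onto $\F_2^{\log M}$. View $\sigma$ as a polynomial over $\F_2$ of degree less than $\ell$. A seed consists of $b\in T\setminus\{0\}$, $\alpha,\beta\in\K$, and $\gamma\in\F_2^{\log M}$. Define
\[
S_\omega(\sigma)=\{v:\varphi(bv)=\psi(\beta\,\sigma(\alpha))+\gamma\}.
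\]
This set has $|T|/M$ points. Whatever $b,\alpha,\beta$ are, it contains $v$ with probability $1/M$ over $\gamma$. Given that it does, $v'\in S_\omega(\sigma')$ holds exactly when
\[
\varphi(b(v-v'))=\psi\bigl(\beta\,(\sigma(\alpha)-\sigma'(\alpha))\bigr).
\]
If $\sigma=\sigma'$, then $b(v-v')$ is a uniform nonzero element, and the equation holds with probability at most $1/M$. If $\sigma\ne\sigma'$, then $\sigma(\alpha)=\sigma'(\alpha)$ with probability at most $\ell/|\K|\le\eta/M$, and for all other $\alpha$ the right side is uniform.
\end{proof}

\subsection{The Construction}

Let $U$ be the complete $|\Omega|$-ary tree of depth $D$. Its nodes at depth $j$ are the sequences $(\omega_1,\dots,\omega_j)$ of seeds. For $0\le i\le D$, an \emph{$i$-string} is a sequence $(e_{i+1},\dots,e_D)$ of edges. For $j\ge i$, its \emph{$j$-suffix} is the $j$-string $(e_{j+1},\dots,e_D)$. For each $j$ we encode the $j$-strings by distinct elements of $\{0,1\}^\ell$.

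\begin{description}
\item[Jobs.] For every node $\nu$ at depth $i$ and every $i$-string, $Q$ jobs of size $2m^i$ carry that string and are \emph{born} at $\nu$. The jobs born at any one node have total size $V=2Qm^D$.
\item[Regions.] A job born at $\nu$ with string $(e_{i+1},\dots,e_D)$ is live at $\nu$. It is live at a descendant $(\omega_1,\dots,\omega_j)$ of $\nu$ if
\begin{equation}
\label{eq:live}
e_t\cap S_{\omega_t}(e_{t+1},\dots,e_D)\neq\emptyset\qquad\text{for all }i<t\le j.
\end{equation}
It is live nowhere else.
\end{description}

Each region is a subtree whose top is the node of birth. There are $n=\sum_{i}|\Omega|^iQm^{D-i}$ jobs, so the bounds on time and size in Proposition~\ref{prop:main} hold.

In case (a), once $e_{t+1},\dots,e_D$ are fixed, exactly a $1/M$ fraction of the choices of $e_t$ satisfy the $t$-th condition in~(\ref{eq:live}). Thus an $M^{-(j-i)}$ fraction of the jobs born at a node of depth $i$ are live at a given descendant of depth $j$. The load is at most $V(1+1/M+1/M^2+\cdots)\le2V$, which proves (a).

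\subsection{Groupable Systems}

\begin{lemma}
\label{lem:yes}
If the system is groupable, then $\opt\le2V$.
\end{lemma}
\begin{proof}
We give every $j$-string $\sigma$ an interval $I_\sigma$ of length $4Qm^j$. The empty string gets $[0,2V)$. For $j\ge1$, divide $I_\sigma$ into $m$ equal pieces $I_{(e,\sigma)}$, one for each edge $e$, keeping the edges of each group consecutive. The pieces of one group form a \emph{zone} of length $4m^j$.

We process $U$ from the root down and place each job inside the interval of its own string. The jobs born at the root fit side by side. Consider a node $\nu=(\omega_1,\dots,\omega_j)$ with $j\ge1$, and a $j$-string $\sigma$. Suppose that a job born above $\nu$ is live at $\nu$ and occupies part of $I_\sigma$. Then its $j$-suffix is $\sigma$, and it lies in $I_{(e_j,\sigma)}$ for an edge $e_j$ that meets $S_{\omega_j}(\sigma)$. Since the system is groupable, all such jobs lie in at most $Q/2$ zones of $I_\sigma$. Each of the other zones has room for two jobs of size $2m^j$. We put there the $Q$ jobs born at $\nu$ with string $\sigma$.

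If two jobs conflict, both are live at the node where one of them is born. So the allocation is valid.
\end{proof}

\subsection{Scattered Systems}

Now assume that the system is $\Lambda$-scattered, and fix any allocation, of height $H$. An \emph{$i$-cell} is an interval $[zm^i,(z+1)m^i)$ with $z$ an integer. The interval of a job born at depth $i$ contains an $i$-cell. Choose one and call it the \emph{core} of the job.

Let $\nu_0,\dots,\nu_D$ be a uniformly random path from the root to a leaf. Let $W_i$ be the union of the cores of the jobs born at $\nu_i$. It has measure $|W_i|=V/2$. We show that these sets are nearly disjoint. The reason is that a $j$-cell holding many older jobs is likely to hold one that is still live at $\nu_j$.

\begin{lemma}
\label{lem:overlap}
For $i<j$ we have $\Ex|W_i\cap W_j|\le(V+3H)/\Lambda$.
\end{lemma}
\begin{proof}
Condition on $\nu_i$. In this proof, a job is always one born at $\nu_i$. For each $j$-cell $X\subseteq[0,H)$, let $A_X$ be the set of jobs whose core lies in $X$. Then $|A_X|\le c$, where $c=m^{j-i}$. If $X\subseteq W_j$, no job of $A_X$ can be live at $\nu_j$. Therefore
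\begin{equation}
\label{eq:overlap}
\Ex|W_i\cap W_j|\le m^i\sum_X|A_X|\cdot\Pr[\text{no job of $A_X$ is live at }\nu_j].
\end{equation}

\emph{Assigning points to jobs.}
Let $\lambda=2c/(\Lambda M)$, which is an integer. For each cell $X$ and each $j$-string $\sigma$, go through the jobs of $A_X$ that have $j$-suffix $\sigma$. Assign to each one a point of its edge $e_j$ that has so far been assigned fewer than $\lambda$ times for this pair $(X,\sigma)$. If there is no such point, the job is \emph{stuck}. Let $B_{X,\sigma}$ be the set of points that end up assigned $\lambda$ times. The edge $e_j$ of a stuck job is contained in $B_{X,\sigma}$.

Fix $\sigma$. Each set $B_{X,\sigma}$ has at most $c/\lambda=\Lambda M/2$ points. Since $Qc$ jobs have suffix $\sigma$, the cardinalities of these sets sum to at most $Q\Lambda M/2$. Collect the sets into batches of total cardinality at most $\Lambda M$, opening a new batch when the next set does not fit. Every batch but the last has total more than $\Lambda M/2$, so there are at most $Q$ batches. The union of a batch contains at most $m/(\Lambda Q)$ edges. Hence at most $m/\Lambda$ edges lie in some $B_{X,\sigma}$. Every edge occurs as $e_j$ equally often among the jobs with suffix $\sigma$. We conclude that at most a $1/\Lambda$ fraction of all jobs are stuck.

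\emph{One cell.}
Fix $X$, and let $A$ be the set of jobs in $A_X$ that are not stuck. Assume that $A$ is nonempty. For $s\in A$, let $v_j(s)$ be its assigned point, and for $i<t<j$ let $v_t(s)$ be any point of its edge $e_t$. Let $\sigma_t(s)$ be its $t$-suffix, and call $(\sigma_t(s),v_t(s))$ its \emph{$t$-key}. Define
\[
Z_s=\prod_{t=i+1}^{j}M\cdot\mathbf 1\bigl[v_t(s)\in S_{\omega_t}(\sigma_t(s))\bigr],\qquad Z=\sum_{s\in A}Z_s.
\]
If $Z>0$, some job of $A$ is live at $\nu_j$. The seeds $\omega_{i+1},\dots,\omega_j$ are independent, so $\Ex Z=|A|$.

By Lemma~\ref{lem:hash}, step $t$ contributes to $\Ex Z_sZ_{s'}$ a factor $M$ if the $t$-keys of $s$ and $s'$ are equal, and a factor at most $1+\eta$ otherwise. So $\Ex Z_sZ_{s'}\le(1+\eta)^D$ if no keys are equal, and $\Ex Z_sZ_{s'}\le(1+\eta)^DM^{j-t+1}$ if $t$ is the first step with equal keys. Fix $s$. At most $\lambda$ jobs of $A$ share its $j$-key. For $t<j$, at most $Qm^{t-i}=Qc/m^{j-t}$ jobs share its $t$-suffix. Using $m\ge2\Lambda QM^2$, we get
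\[
\sum_{s'\in A}\Ex Z_sZ_{s'}\le(1+\eta)^D\Bigl(|A|+\lambda M+QcM\sum_{h\ge1}(M/m)^h\Bigr)\le(1+\eta)^D\Bigl(|A|+\frac{3c}{\Lambda}\Bigr).
\]
Since $(1+\eta)^{-D}\ge1-1/\Lambda$, the Cauchy--Schwarz inequality gives
\[
\Pr[Z>0]\ge\frac{(\Ex Z)^2}{\Ex Z^2}\ge\Bigl(1-\frac1\Lambda\Bigr)\frac{|A|}{|A|+3c/\Lambda}.
\]
It follows that $|A|\cdot\Pr[Z=0]\le(|A|+3c)/\Lambda$.

\emph{All cells.}
The term of $X$ in~(\ref{eq:overlap}) is thus at most $(|A_X|+3c)/\Lambda$ plus the number of stuck jobs in $A_X$. There are $V/(2m^i)$ jobs and at most $H/m^j$ cells. So~(\ref{eq:overlap}) is at most
\[
m^i\left(\frac2\Lambda\cdot\frac{V}{2m^i}+\frac{3c}{\Lambda}\cdot\frac{H}{m^j}\right)=\frac{V+3H}{\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Part (a) was proved above, and part (b) is Lemma~\ref{lem:yes}. For (c), note that all the sets $W_i$ lie in $[0,H)$ and that $\binom{D+1}{2}\le\Lambda/2$. By inclusion--exclusion and Lemma~\ref{lem:overlap},
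\[
H\ge\sum_i\Ex|W_i|-\sum_{i<j}\Ex|W_i\cap W_j|\ge\frac{(D+1)V}{2}-\frac{V+3H}{2}.
\]
Rearranging gives $H\ge DV/5$.
\end{proof}

\section{Hardness Results}
\label{sec:hard}

\subsection{The Gap Between $\opt$ and $L$}

The simplest scattered system shows that Theorem~\ref{thm:alg} cannot be improved in terms of the load.

\begin{theorem}
\label{thm:gap}
The largest value of $\opt/L$ over instances with $n$ jobs is $\Theta(\log n/\log\log n)$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:alg}. For the lower bound, take $D\ge2$ and $\Lambda=(D+1)^2$. Let $|T|$ be the least power of two that is at least $2\Lambda^2$, let the edges be the single points, and put $M=2$ and $Q=1$. A set of at most $2\Lambda$ points contains at most $2\Lambda\le|E|/\Lambda$ edges, so the system is $\Lambda$-scattered. Parts (a) and (c) of Proposition~\ref{prop:main} give an instance with $D^{O(D)}$ jobs and $\opt/L\ge D/10$. For a given $n$ we can therefore take $D=\Omega(\log n/\log\log n)$, and pad the instance with isolated jobs of size 1.
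\end{proof}

\subsection{Hardness of Approximation}

The next statement is proved in Appendix~\ref{sec:pcp}.

\begin{proposition}
\label{prop:pcp}
Given a 3-CNF formula of size $N$ and an integer $\Lambda\ge2$, one can construct a system deterministically in time $2^{(\log N+\log\Lambda)^{O(1)}}$. The system is groupable if the formula is satisfiable, and $\Lambda$-scattered if it is not.
\end{proposition}

\begin{theorem}
\label{thm:hard}
The following hold for \cic, even when sizes are written in unary.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1)$, there is no polynomial-time $(\log n)^{1-\eps}$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{QP}$.
\item[(ii)] For some absolute constant $c$, there is no polynomial-time algorithm that has ratio $\log n/(\log\log n)^c$ for all large $n$ unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
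Take a formula of large size $N$ and an integer $D\le N$. Apply Proposition~\ref{prop:pcp} with $\Lambda=(D+1)^2$, and then Proposition~\ref{prop:main}. For an absolute constant $c_1$, this takes time at most $2^{D(\log N)^{c_1}}$ and produces an instance with
\[
D\le\log n\le D(\log N)^{c_1}.
\]
We have $\opt\le2V$ if the formula is satisfiable, and $\opt\ge DV/5$ if it is not. So any algorithm with ratio less than $D/10$ decides the formula.

For (i), take $D=\lceil(\log N)^{c_1/\eps}\rceil$. Then $(\log n)^{1-\eps}\le D^{1-\eps^2}<D/10$, and the total time is quasi-polynomial in $N$.

For (ii), let $c=c_1+1$. Given $\delta\in(0,1)$, take $D=\lceil N^{\delta/2}\rceil$. Then $\log\log n\ge(\delta/2)\log N$, so
\[
\frac{\log n}{(\log\log n)^c}\le\frac{(2/\delta)^cD}{\log N}<\frac D{10}.
\]
The total time is at most $2^{N^\delta}$ for large $N$.
\end{proof}

\noindent{\bf Remark.} Chordal graphs are perfect. So the $O(\log n)$ ratio that size classes give for interval coloring of perfect graphs is also optimal up to a factor $(\log\log n)^{O(1)}$, unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.

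\section{Conclusions and Open Problems}

Our bounds on $\opt/L$ match up to a constant. Our bounds on the approximation ratio differ by a power of $\log\log n$. A version of Proposition~\ref{prop:pcp} with running time polynomial in $N$ and $\Lambda$ would close this gap. It would also exclude constant ratios assuming only $\mathrm{P}\ne\mathrm{NP}$, which we have not done.

The hard instances use regions with very many leaves. It would be interesting to know what happens when every region is a path of $U$. Paths through a common node are much more structured than subtrees, and the geometric grouping of~\cite{BKKRT04,BEJVY07} may give a far better ratio for them.

\appendix

\section{Hardness of Grouping}
\label{sec:pcp}

We prove Proposition~\ref{prop:pcp}. Apart from $N$, $\Lambda$, and the system $(T,E,M,Q)$, the notation here is independent of the main text. We use two published results. The first is due to Cheng and Wan~\cite{CW12}; Austrin and Khot~\cite{AK14} give an elementary proof. The factor 2 follows from their constant factor by tensoring.

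\begin{theorem}
\label{thm:mdp}
A deterministic polynomial-time algorithm maps each 3-CNF formula to a nonzero binary linear code $C$ and a positive integer $t$ at most the length of $C$. The minimum distance of $C$ is at most $t$ if the formula is satisfiable, and at least $2t$ otherwise.
\end{theorem}

The second is the line-point low-degree test, in the form proved by Harsha, Kumar, Saptharishi, and Sudan~\cite{HKSS24}, who improve on Arora and Sudan~\cite{AS03}. For a function $g:\F^a\to\F$ and a line, consider the largest fraction of the line on which $g$ coincides with a univariate polynomial of degree at most $K$. The \emph{line agreement} of $g$ is the average of this fraction over all lines.

\begin{theorem}
\label{thm:ldt}
There is an absolute constant $\kappa\in(0,1]$ such that the following holds for every finite field $\F$, all $a$ and $K$, and every $\delta>(K/|\F|)^\kappa$. If $g:\F^a\to\F$ has line agreement at least $2\delta$, then some polynomial of total degree at most $K$ agrees with $g$ on at least a $\delta$ fraction of $\F^a$.
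\end{theorem}

We may assume that $N$ exceeds a large constant. Put
\[
\rho=\log N+\log\Lambda,\qquad\tau=\lceil\rho^{14}\rceil,
\]
and let $\F$ be the field with $2^\tau$ elements. A quantity is \emph{negligible} if it is $2^{-\Omega(\tau)}$. Every object below can be listed in time $2^{\tau^{O(1)}}$, as the proposition requires. Degree means total degree.

\subsection{From Codes to Polynomials}

\begin{lemma}
\label{lem:matrix}
One can construct a $2^h\times2^k$ matrix $A$ over $\F$, with $h,k=O(\rho\log\rho)$, with the following properties. If the formula is satisfiable, then for some $x\ne0$ at most a $1/(16\tau)$ fraction of the entries of $Ax$ are nonzero. Otherwise, for every $x\neq0$, at least $1/4$ of them are nonzero.
\end{lemma}
\begin{proof}
Take $C$ and $t$ from Theorem~\ref{thm:mdp}. Form the direct sum of $C$ with repetition codes of length $2t$ until the dimension is a power of two. This preserves both cases. Take the $j$-th tensor power, where $j=\lceil\log(32\tau)\rceil$, and extend scalars to $\F$. The extension preserves the distance, as one sees by writing a codeword in a basis of $\F$ over $\F_2$. The resulting code has dimension $2^k$, for some $k$, and its distance is at most $t^j$ or at least $(2t)^j$.

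Let $W$ be the largest power of two that is at most $(2t)^j$. Pad the code with zeros so that its length $N_1=N^{O(j)}$ is a power of two with $N_1\ge W$. Choose a set $J$ of coordinates, including each with probability $1/W$, pairwise independently. This can be done with $N_1^2$ equally likely outcomes, using affine maps of the field with $N_1$ elements. Also choose $\alpha$ from a fixed set of $2N_1$ elements of $\F$. The matrix $A$ has one row for each outcome. That row maps a message $x$ with codeword $(c_0,\dots,c_{N_1-1})$ to $\sum_{i\in J}c_i\alpha^i$.

A codeword of weight at most $t^j$ gives a nonzero value with probability at most $t^j/W\le1/(16\tau)$. For a codeword of weight at least $W$, fix $W$ of its nonzero coordinates. The set $J$ contains one of them with probability at least $1-\binom W2/W^2\ge1/2$. In that case the sum is a nonzero polynomial in $\alpha$ of degree less than $N_1$, so it is nonzero with probability at least $1/2$.
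\end{proof}

A \emph{constraint} is a list of $r$ elements of $\F^a$, together with homogeneous linear equations on the values that a polynomial takes at them. In the next lemma it is essential that $r$ and the degree $K$ are much smaller than $\tau$, even though the error is exponentially small in $\tau$.

\begin{lemma}
\label{lem:csp}
One can construct a multiset of constraints, with $a=\tau^{O(1)}$ and $r,K=O(\rho\log\rho)$, with the following properties. If the formula is satisfiable, some nonzero polynomial of degree at most $K$ satisfies at least $15/16$ of them. Otherwise, every nonzero polynomial of degree at most $K$ satisfies at most an $|\F|^{-2/5}$ fraction of them.
\end{lemma}
\begin{proof}
Index the rows of $A$ by $\{0,1\}^h$ and its columns by $\{0,1\}^k$. Let $\tilde A(z,y)$ be its multilinear extension. We pack $k+3$ polynomials into one. They are
\[
f(y_1,\dots,y_k),\qquad g_i(z,y_1,\dots,y_i)\ \ (0\le i\le k),\qquad G(\lambda_1,z_1,\dots,\lambda_\tau,z_\tau),
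\]
where $z$ and each $z_i$ is a block of $h$ variables. Call them $p_1,\dots,p_{k+3}$, and let $p_i$ have $n_i$ variables. Let $P(\xi,X)$ be any polynomial in $k+3$ variables $\xi_i$ and $\max_in_i$ variables $X_i$. We \emph{define} $p_i$ from $P$ by setting $\xi$ to the $i$-th unit vector and all but the first $n_i$ variables of $X$ to zero. Consider the following identities, of which the third and fourth lines are the sum-check relations~\cite{LFKN92}.
\begin{align*}
P(\xi,X)&=\textstyle\sum_i\xi_i\,p_i(X_1,\dots,X_{n_i}),\\
f(y)&=(1-y_i)\,f(y|_{y_i=0})+y_i\,f(y|_{y_i=1})&&(1\le i\le k),\\
g_k(z,y)&=\tilde A(z,y)\,f(y),\\
g_{i-1}(z,y_1,\dots,y_{i-1})&=g_i(z,y_1,\dots,y_{i-1},0)+g_i(z,y_1,\dots,y_{i-1},1)&&(1\le i\le k),\\
G(\lambda_1,z_1,\dots,\lambda_\tau,z_\tau)&=\lambda_1g_0(z_1)+G(\lambda_2,z_2,\dots,\lambda_\tau,z_\tau,0,0),\\
G(0)&=0.
\end{align*}
The second line says that $f$ is the multilinear extension of some $x\in\F^{2^k}$. The next two lines then determine the $g_i$, and they give $g_0(z)=(Ax)_z$ for $z\in\{0,1\}^h$. Applying the fifth line $\tau$ times shows that the last two lines are equivalent to $G=\sum_{i=1}^\tau\lambda_ig_0(z_i)$. Hence for each $x$ exactly one polynomial $P_x$ satisfies all the identities, and there are no other solutions. The degree of $P_x$ is at most $K=h+2k+2$, and $P_x=0$ exactly when $x=0$.

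A random constraint requires each identity to hold at a uniformly random assignment of its variables. It also requires $G(\lambda_1,z_1,\dots,\lambda_\tau,z_\tau)=0$ for independent uniform $\lambda_i\in\F$ and $z_i\in\{0,1\}^h$. These are homogeneous linear equations in $r=O(k)$ values of $P$.

If the formula is satisfiable, take $x$ from Lemma~\ref{lem:matrix}. Then $P_x$ fails only if $(Ax)_{z_i}\ne0$ for some $i$, which has probability at most $1/16$.

Otherwise, let $P\neq0$ have degree at most $K$. If $P$ violates an identity, the two sides differ by a nonzero polynomial of degree at most $2K$, and $P$ passes with probability at most $2K/|\F|$. If it violates none, then $P=P_x$ with $x\ne0$, and $P$ passes with probability at most $(3/4)^\tau+1/|\F|$. Both bounds are below $|\F|^{-2/5}$.
\end{proof}

\subsection{Surfaces}

Fix distinct $t_1,\dots,t_r\in\F$. A random \emph{surface} $c$ consists of a random constraint and two independent uniform vectors $v_1,v_2\in\F^a$. Let $\gamma$ be the curve of degree less than $r$ that passes through the elements of the constraint at $t_1,\dots,t_r$, and put
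\[
\sigma_c(t,s_1,s_2)=\gamma(t)+s_1v_1+s_2v_2.
\]
Let $\Delta=Kr$. Let $V_c$ be the linear space of polynomials $p(t,s_1,s_2)$ that have degree at most $\Delta$, have degree at most $K$ in $(s_1,s_2)$, and whose values $p(t_i,0,0)$ satisfy the equations of the constraint. This space is nonzero, since it contains $s_1$. A polynomial $P$ of degree at most $K$ satisfies the constraint exactly when $P\circ\sigma_c\in V_c$.

Let $\Theta=\F\times(\F^2\setminus\{0\})$. We use two simple facts. First, a nonzero polynomial of degree at most $\Delta$ vanishes on at most a $2\Delta/|\F|$ fraction of $\Theta$. Second, for fixed $\theta\in\Theta$ and random $c$, the vector $\sigma_c(\theta)$ is uniform in $\F^a$, and two such vectors are independent if their parameters $(s_1,s_2)$ are linearly independent.

\begin{lemma}
\label{lem:decode}
Suppose that the formula is unsatisfiable. For every $g:\F^a\to\F$ and every choice of nonzero polynomials $p_c\in V_c$, the probability over $c$ and uniform $\theta\in\Theta$ that $g(\sigma_c(\theta))=p_c(\theta)$ is negligible.
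\end{lemma}
\begin{proof}
Let $\delta=|\F|^{-\kappa/3}$. Let $\CL$ be the set of polynomials of degree at most $K$ that agree with $g$ on at least a $\delta/2$ fraction of $\F^a$. Two of them agree with each other on at most a $K/|\F|$ fraction. If there were $\lceil4/\delta\rceil$ of them, inclusion--exclusion would give $1\ge2-O(K/(\delta^2|\F|))$, which is false. So $|\CL|\le4/\delta$.

Call $u\in\F^a$ \emph{explained} if $g(u)=P(u)$ for some $P\in\CL$. Let $g'(u)=u_1^{K+1}$ if $u$ is explained, and $g'(u)=g(u)$ otherwise. Any polynomial of degree at most $K$ agrees with $g'$ on less than a $\delta/2+(K+1)/|\F|<\delta$ fraction of $\F^a$. By Theorem~\ref{thm:ldt}, the line agreement of $g'$ is less than $2\delta$.

We can generate a uniform $\theta$ as $(t,s+\lambda s')$, where $t,\lambda\in\F$ are uniform and $(s,s')$ is a uniformly random basis of $\F^2$. Then $\sigma_c(\theta)=u+\lambda u'$, where $u$ and $u'$ are independent and uniform. This is a uniformly random line unless $u'=0$. Once $c,t,s,s'$ are fixed, $p_c(\theta)$ is a polynomial in $\lambda$ of degree at most $K$. So $g'(\sigma_c(\theta))=p_c(\theta)$ with probability at most $2\delta+1/|\F|$. This bounds the contribution of the case in which $\sigma_c(\theta)$ is not explained.

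In the other case, $P(\sigma_c(\theta))=p_c(\theta)$ for some $P\in\CL$. Fix $P$. If $P\circ\sigma_c\ne p_c$, the equality holds with probability at most $2\Delta/|\F|$ over $\theta$. If $P\circ\sigma_c=p_c$, then $P$ is nonzero and satisfies the constraint of $c$, and this happens with probability at most $|\F|^{-2/5}$ over $c$. The contribution of this case is at most $(4/\delta)(2\Delta/|\F|+|\F|^{-2/5})$. This is negligible because $\delta\ge|\F|^{-1/3}$.
\end{proof}

\subsection{The System}

Put $d_0=(\Delta+1)^3$, so that $\dim V_c\le d_0$, and put $d=2d_0+1$. Let $q$ be the least power of two with $q\ge16\Lambda(32\Lambda d)^d$. Since $d=O((\rho\log\rho)^6)$, we have $\log(q^d)=O(d^2\log(\Lambda d))=o(\tau)$. Thus a negligible quantity is less than $q^{-d}$.

The set of points is $T=\F^a\times\F$. A random edge is drawn as follows.
\begin{enumerate}
\item Choose a surface $c$ and independent uniform $\theta_1,\dots,\theta_d\in\Theta$. Put $u_i=\sigma_c(\theta_i)$.
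\item Let $Y=\{(p(\theta_1),\dots,p(\theta_d)):p\in V_c\}$, and choose $(b_1,\dots,b_d)$ uniformly from the dual space $Y^\perp\subseteq\F^d$.
\item Output the edge $\{(u_1,b_1),\dots,(u_d,b_d)\}$.
\end{enumerate}
Let $Q=8q^{d-1}$. The multiset $E$ lists each outcome $Q|Y|$ times. As $|Y||Y^\perp|=|\F|^d$, a uniform member of $E$ has the distribution above, and $Q$ divides $|E|$. Finally, let $M$ be the power of two with
\[
\frac q{16d}<\frac{|T|}{M}\le\frac q{8d}.
\]

Call an outcome \emph{regular} if no nonzero $p\in V_c$ vanishes at all of $\theta_1,\dots,\theta_{d_0}$, and none vanishes at all of $\theta_{d_0+1},\dots,\theta_{2d_0}$. As long as the subspace of $V_c$ vanishing at the parameters drawn so far is nonzero, the next parameter lowers its dimension, except with probability $2\Delta/|\F|$. So an outcome is irregular with probability at most $4d_0\Delta/|\F|$, which is negligible.

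\begin{lemma}
\label{lem:complete}
If the formula is satisfiable, the system is groupable.
\end{lemma}
\begin{proof}
Take $P$ from Lemma~\ref{lem:csp} and an additive map $\varphi$ from $\F$ onto $\F_2^{\log q}$. Give the point $(u,b)$ the \emph{label} $\varphi(bP(u))$. Call an edge \emph{good} if its outcome is regular, $P$ satisfies its constraint, and $P(u_i)\ne0$ for all $i$. This depends only on $c$ and the $\theta_i$. The fraction of edges that are not good is at most $1/16$ plus a negligible amount, and hence at most $1/8$.

For a good edge, $(P(u_1),\dots,P(u_d))\in Y$, so $\sum_ib_iP(u_i)=0$. Its $d$ labels therefore sum to zero, and at most $q^{d-1}$ label vectors occur among good edges.

By regularity, $Y$ contains no unit vector. So no coordinate vanishes identically on $Y^\perp$, and each $b_i$ is uniform given $c$ and the $\theta_i$. Each of the $d$ labels of a random good edge is therefore uniform. Let $S$ be any set of $|T|/M$ points, and call a good edge \emph{exposed} if one of its labels is the label of a point of $S$. At most a fraction $d|S|/q\le1/8$ of all edges are exposed.

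Sort the good edges by label vector, put the other edges last, and cut the list into $Q$ equal groups. This partition does not depend on $S$. At most $q^{d-1}=Q/8$ groups straddle a change of label vector or the end of the good edges. At most $Q/8$ groups contain no good edge. If any other group has an edge that meets $S$, then all its edges are exposed, and at most $Q/8$ groups are of this kind. So $S$ meets edges of at most $3Q/8$ groups.
\end{proof}

\begin{lemma}
\label{lem:sound}
If the formula is unsatisfiable, the system is $\Lambda$-scattered.
\end{lemma}
\begin{proof}
Let $S$ be a set of at most $\Lambda M$ points. Its density in $T$ is at most $\beta=16\Lambda d/q$. For $u\in\F^a$, let $f_u(b)$ be the indicator of $(u,b)\in S$. Expand it as $f_u(b)=\sum_{y\in\F}\hat f_u(y)\chi(by)$, where $\chi$ is a nontrivial additive character of $\F$. The coefficients are real, and $\sum_y\hat f_u(y)^2\le1$.

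Given $c$ and the $\theta_i$, the edge lies in $S$ with probability $\sum_{y\in Y}\prod_i\hat f_{u_i}(y_i)$. For a regular outcome this is at most
\begin{equation}
\label{eq:fourier}
\prod_{i=1}^d\hat f_{u_i}(0)\;+\sum_{p\in V_c\setminus\{0\}}\ \prod_{i=1}^d\bigl|\hat f_{u_i}(p(\theta_i))\bigr|.
\end{equation}

\emph{The first term.}
This term is nonnegative. Its expectation over all outcomes is $\Ex_c\,\mu_c^d$, where $\mu_c=\Ex_\theta\hat f_{\sigma_c(\theta)}(0)\in[0,1]$. The mean of $\mu_c$ is the density of $S$. Two random elements of $\Theta$ have linearly dependent $(s_1,s_2)$ with probability less than $1/|\F|$, so the variance of $\mu_c$ is at most $1/|\F|$. By Chebyshev's inequality, $\Ex_c\,\mu_c^d\le(2\beta)^d+1/(\beta^2|\F|)$. The last summand is negligible.

\emph{The second term.}
Fix $c$ and $\theta_1,\dots,\theta_{d-1}$ for which the outcome is regular. Let $w(p)=\prod_{i<d}|\hat f_{u_i}(p(\theta_i))|$. A member of $V_c$ is determined by its values on either block of $d_0$ parameters. So the Cauchy--Schwarz inequality, applied to the two blocks, gives
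\[
\sum_{p\in V_c}w(p)\le\prod_{i<d}\Bigl(\sum_y\hat f_{u_i}(y)^2\Bigr)^{1/2}\le1.
\]
Averaged over $\theta_d$, the second term of~(\ref{eq:fourier}) is therefore at most
\[
\max_{p\in V_c\setminus\{0\}}\Ex_\theta\bigl|\hat f_{\sigma_c(\theta)}(p(\theta))\bigr|.
\]
Let $p_c$ attain this maximum. Draw a random function $g$ such that $\Pr[g(u)=y]\ge\hat f_u(y)^2$ for all $u$ and $y$. Then
\[
\Bigl(\Ex_{c,\theta}\bigl|\hat f_{\sigma_c(\theta)}(p_c(\theta))\bigr|\Bigr)^2\le\Ex_{c,\theta}\,\hat f_{\sigma_c(\theta)}(p_c(\theta))^2\le\Ex_g\Pr_{c,\theta}\bigl[g(\sigma_c(\theta))=p_c(\theta)\bigr],
\]
which is negligible by Lemma~\ref{lem:decode}.

Irregular outcomes add only another negligible amount. By the choice of $q$, the fraction of edges contained in $S$ is at most
\[
\Bigl(\frac{32\Lambda d}{q}\Bigr)^d+q^{-d}\le\frac1{16\Lambda q^{d-1}}+\frac1{16\Lambda q^{d-1}}=\frac1{\Lambda Q}.\qedhere
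\]
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} together prove Proposition~\ref{prop:pcp}.

\end{document}
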